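\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\cdeg}{cdeg}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lp}{\lambda_{\mathfrak{p}}}

\begin{document}

\title{The canonical degree of a Cohen-Macaulay ring without reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this note is to simplify the proof of the theorem of Ghezzi, Goto, Hong and Vasconcelos that the canonical degree is an invariant of a Cohen-Macaulay local ring. Every assertion of the theorem is read off from one length, counted in two ways. An arbitrary regular element of the canonical ideal replaces the minimal reduction, so the residue field need not be enlarged. It follows as well that the canonical degree is unchanged by completion and by adjoining a power series variable.
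\end{abstract}

\maketitle

\noindent {\small {\bf Key Words and Phrases:}
Canonical ideal, canonical degree, multiplicity, Hilbert function, change of rings.}

\section{Introduction}

\noindent
Let $\C$ be a canonical ideal of a Cohen-Macaulay local ring $(\RR,\m)$ of positive dimension, that is, an ideal isomorphic to the canonical module. In dimension one, both the multiplicity $\e_0(\C)$ and the colength $\lambda(\RR/\C)$ depend on the choice of $\C$. Ghezzi, Goto, Hong and Vasconcelos \cite{GGHV} showed that their difference does not, and assembled these differences into the {\em canonical degree} $\cdeg(\RR)$, defined in every dimension.

\medskip

In Section 2 we reprove their main theorem \cite[Theorem 2.2]{GGHV} in its full generality:

\medskip

\noindent
{\bf Theorem \ref{main}.}
Suppose that $\C$ is a canonical ideal of a Cohen-Macaulay local ring $(\RR,\m)$ of dimension $d\geq 1$. Then
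\[
\cdeg(\RR)=\sum_{\height \p=1}\cdeg(\RR_\p)\deg(\RR/\p)
=\sum_{\height \p=1}\big[\e_0(\C_\p)-\lambda((\RR/\C)_\p)\big]\deg(\RR/\p)
\]
is well defined: only finitely many terms are nonzero, and no term depends on $\C$. When $\C$ is equimultiple and $(a)$ is a minimal reduction,
\[ \cdeg(\RR)=\deg(\C/(a))=\e_0(\m,\C/(a)). \]

\medskip

The proof in \cite{GGHV}, which is also the one in the survey \cite[Section 3]{BGHHV}, is short but rests on three results. Canonical ideals, colengths and multiplicities survive the passage to $\RR[x]_{\m\RR[x]}$. Over the resulting infinite residue field, a canonical ideal in dimension one has a principal reduction. The colength of that reduction is the multiplicity of the ideal. We use none of these. Instead we take {\em any} regular element $a\in\C$ and count the colength of $a\C^n$ along two chains of ideals. In dimension one this gives
\[ \e_0(\C)-\lambda(\RR/\C)=\lambda(\C/(a))-\lambda(\C^{n+1}/a\C^n) \qquad (n\gg 0). \]
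The right side is visibly preserved by isomorphisms, and its last term disappears if $(a)$ happens to be a reduction.

The count itself is classical. With $(a)$ a reduction of $I$, it gives the familiar formula $\lambda(I^n/I^{n+1})=\e_0(I)-\lambda(I^{n+1}/aI^n)$ in dimension one (see \cite{HW}, and \cite{Huckaba} for higher dimensions), and a form of it appears in \cite[Proposition 7.2(1)]{GGHV}. Comparing two canonical ideals by multiplying by a fraction is taken from \cite[Proposition 2.1]{GGHV}. Our point is that, once the term $\lambda(\C^{n+1}/a\C^n)$ is kept, this comparison no longer needs a reduction. For a different invariant, the reduction number of $\C$, Kumashiro \cite{Kumashiro} avoids infinite residue fields by constructing {\em almost reductions}; these are not needed here either.

\medskip

In Section 3 we settle the question on power series raised in \cite[Question 6.4]{GGHV} and repeated in \cite[Section 2]{BGHV}, and treat completion at the same time:

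\medskip

\noindent
{\bf Proposition \ref{change}.}
The rings $\RR$, $\widehat{\RR}$ and $\RR[[x]]$ have the same canonical degree.

\section{Canonical degree}

\noindent
Our reference is \cite{BH}. From now on $(\RR,\m)$ is a Cohen-Macaulay local ring of dimension $d\geq 1$, and $\p$ always denotes a prime of height one. For a finitely generated module $M$ we write $\lp(M)$ for the length of $M_\p$ over $\RR_\p$, and $\deg(M)=\e_0(\m,M)$, with $\deg(0)=0$. We use the following textbook facts, on which the statement and the original proof also rely.

\begin{itemize}
\item[(A)] The canonical module is faithful and unique up to isomorphism, and its localizations are canonical modules \cite[Theorems 3.3.4 and 3.3.5]{BH}. Being faithful, a canonical ideal contains a regular element.
\item[(B)] If an ideal $I$ contains a regular element, then $\lp(I^n/I^{n+1})$ is constant for $n\gg0$, and its value is by definition $\e_0(I_\p)$ \cite[Section 4.6]{BH}. This value is $0$ when $I_\p=\RR_\p$.
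\item[(C)] If $M$ is zero or has dimension $d-1$, then $\deg(M)=\sum_\p\lp(M)\deg(\RR/\p)$. This is the associativity formula \cite[Corollary 4.7.8]{BH}.
\end{itemize}

\begin{Proposition}\label{count}
Let $a$ be a regular element of an ideal $I$. For each $\p$ and all $n\gg 0$,
\begin{equation}\label{key}
\e_0(I_\p)-\lp(\RR/I)=\lp(I/(a))-\lp(I^{n+1}/aI^n).
\end{equation}
\end{Proposition}

\begin{proof}
The length $\lp(\RR/aI^n)$ is finite, since $aI^n$ contains the regular element $a^{n+1}$. Compute it along the two chains
\[ \RR\supseteq I^n\supseteq I^{n+1}\supseteq aI^n
\qquad\text{and}\qquad
\RR\supseteq I\supseteq (a)\supseteq aI^n. \]
The factors $\RR/I^n$ and $(a)/aI^n$ are isomorphic under multiplication by $a$, so they cancel, leaving
\[ \lp(I^n/I^{n+1})+\lp(I^{n+1}/aI^n)=\lp(\RR/I)+\lp(I/(a)). \]
For $n\gg0$ the first term is $\e_0(I_\p)$.
\end{proof}

\begin{Theorem}[{\cite[Theorem 2.2]{GGHV}}]\label{main}
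Suppose that $\C$ is a canonical ideal of a Cohen-Macaulay local ring $(\RR,\m)$ of dimension $d\geq 1$. Then
\[
\cdeg(\RR)=\sum_{\height \p=1}\cdeg(\RR_\p)\deg(\RR/\p)
=\sum_{\height \p=1}\big[\e_0(\C_\p)-\lambda((\RR/\C)_\p)\big]\deg(\RR/\p)
\]
is well defined: only finitely many terms are nonzero, and no term depends on $\C$. When $\C$ is equimultiple and $(a)$ is a minimal reduction,
\[ \cdeg(\RR)=\deg(\C/(a))=\e_0(\m,\C/(a)). \]
\end{Theorem}

\begin{proof}
Take any regular $a\in\C$. The bracket at $\p$ is given by \eqref{key} with $I=\C$. It vanishes unless $\p$ is one of the finitely many minimal primes of $(a)$.

An isomorphism $\varphi$ from $\C$ onto another canonical ideal $\D$ sends $a$ to a regular element $b$. It is multiplication by $q=b/a$, because $a\varphi(c)=\varphi(ac)=bc$. Multiplication by $q$ and by $q^{n+1}$ gives
\[ \C/(a)\simeq\D/(b) \qquad\text{and}\qquad \C^{n+1}/a\C^n\simeq\D^{n+1}/b\D^n, \]
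so by \eqref{key} the brackets for $\C$ and $\D$ agree. Applied to the ring $\RR_\p$, this also shows that $\cdeg(\RR_\p)$ is well defined, and by (A) it is the bracket at $\p$.

If $(a)$ is a reduction of $\C$, then $\C^{n+1}=a\C^n$ for $n\gg0$. Hence $a$ is regular and, by \eqref{key}, the bracket is $\lp(\C/(a))$. As a submodule of the Cohen-Macaulay module $\RR/(a)$, the module $\C/(a)$ is zero or has dimension $d-1$, so (C) gives $\cdeg(\RR)=\deg(\C/(a))$.
\end{proof}

The last formula of the theorem has a version for every canonical ideal, equimultiple or not. For $\dim M\leq d-1$, put $\deg_{d-1}(M)=\sum_\p\lp(M)\deg(\RR/\p)$. This is $\deg(M)$ if $\dim M=d-1$, and $0$ otherwise.

\begin{Corollary}\label{global}
For every regular element $a$ of a canonical ideal $\C$ and all $n\gg0$,
\begin{align*}
\cdeg(\RR)&=\deg_{d-1}(\C^n/\C^{n+1})-\deg_{d-1}(\RR/\C)\\
&=\deg(\C/(a))-\deg_{d-1}(\C^{n+1}/a\C^n).
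\end{align*}
\end{Corollary}

\begin{proof}
Only the finitely many $\p$ containing $a$ contribute, so a single bound on $n$ makes (B) and \eqref{key} valid at all $\p$. Multiply by $\deg(\RR/\p)$ and add.
\end{proof}

The next ring shows that the extension of the residue field cannot just be deleted from the original proof. It is taken from \cite[Remark 2.10]{GMP}; see also \cite[Example 2.3]{Kumashiro}.

\begin{Example}{\rm
In $\RR=\mathbb{F}_2[[x,y,z]]/(xy,yz,zx)$, the canonical ideal $\C=(x+y,\,y+z)$ has no principal reduction. Take the regular element $a=x+y+z^2\in\C$. Then $\lambda(\C/(a))=4-2=2$, and for $n\geq2$ we have $\C^n=(x^n,y^n,z^n)$ and $a\C^n=(x^{n+1},y^{n+1},z^{n+2})$. Thus $\lambda(\C^{n+1}/a\C^n)=1$ and $\cdeg(\RR)=2-1=1$.
}\end{Example}

\section{Change of rings}

\noindent
The first formula of Corollary~\ref{global} is a difference of two multiplicities, so it can be carried to an extension of $\RR$ without following how the primes split. We continue to assume that $\RR$ has a canonical ideal $\C$.

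\begin{Proposition}\label{change}
The rings $\RR$, $\widehat{\RR}$ and $\RR[[x]]$ have the same canonical degree.
\end{Proposition}

\begin{proof}
Let $(\Aa,\n)$ be $\widehat{\RR}$ or $\RR[[x]]$, and write $\dim\Aa=d+s$. The map $\RR\to\Aa$ is flat and local with Gorenstein closed fiber. Such a map takes a canonical module to a canonical module \cite[Theorem 3.3.14]{BH}, so $\C\Aa\simeq\C\otimes\Aa$ is a canonical ideal of $\Aa$.

For a finitely generated $\RR$-module $M$, the graded module $\gr_\n(M\otimes\Aa)$ is $\gr_\m(M)$ in the first case and $\gr_\m(M)[x]$ in the second. Tensoring with $\Aa$ therefore raises dimensions by $s$ and preserves multiplicities, so
\[ \deg_{d+s-1}(M\otimes\Aa)=\deg_{d-1}(M) \qquad\text{whenever } \dim M\leq d-1. \]
By flatness, $\C^n/\C^{n+1}$ and $\RR/\C$ extend to $(\C\Aa)^n/(\C\Aa)^{n+1}$ and $\Aa/\C\Aa$. Now apply Corollary~\ref{global} to both rings.
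\end{proof}

\begin{Remark}{\rm
For an infinite residue field, \cite[Theorem 6.6]{GGHV} states that $\cdeg(\widehat{\RR})\geq\cdeg(\RR)$, with equality exactly when $\p\widehat{\RR}$ is prime for every $\p$ at which $\RR$ is not Gorenstein. By Proposition~\ref{change}, equality holds without that condition. The discrepancy arises because the weights $\deg(\RR/\p)$, and their counterparts over $\widehat{\RR}$, are missing from the sums in the proof given there.
}\end{Remark}

\end{document}
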